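\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dm}{\,\frac{dy\,dt}{t}}

\title[Hardy spaces and the Riesz transform]{Hardy spaces and the Riesz transform: an elementary proof of Devyver's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Devyver proved that, on a doubling manifold with scaled Poincar\'e
inequalities, the Hardy spaces of exact $1$-forms agree with their $L^p$
counterparts for $2<p<p_0$ exactly when the Riesz transform is bounded on $L^p$
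in that range. We prove this directly from the definitions, by two weighted
$L^2$ estimates. The argument treats one exponent at a time, and it works with a
Gaussian upper bound for the heat kernel in place of the Poincar\'e inequalities.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the link between the Riesz transform
$d\Delta^{-1/2}$ of a complete Riemannian manifold and its Hardy spaces of
forms. If the measure is doubling and the heat kernel has a Gaussian upper
bound, the Riesz transform is bounded on $L^p$ for $1<p\le 2$, but not always
for $p>2$ (Coulhon and Duong \cite{CD}). Under doubling and Poincar\'e
inequalities, Auscher, Coulhon, Duong and Hofmann \cite{ACDH} characterized the
case $p>2$ by estimates for the gradient of the heat semigroup.

Auscher, McIntosh and Russ \cite{AMR} attached to every doubling manifold a scale
of Hardy spaces $H^p$ on which the Riesz transform is automatically bounded, and
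asked when these spaces are the usual Lebesgue spaces. For exact $1$-forms and
$p>2$, Devyver gave the following answer \cite[Theorem 1.2]{Dev}.

\begin{Thm}[Main result]\label{main}
Let $M$ be a connected, complete, non-compact Riemannian manifold with doubling
measure and scaled Poincar\'e inequalities, and let $2<p_0<\infty$. Then
$H^p=L^p$ with equivalent norms for all $p\in(2,p_0)$ if and only if
$d\Delta^{-1/2}$ is bounded on $L^p$ for all $p\in(2,p_0)$. In that case, for all
$p\in(2,p_0)$,
\[
\|u\|_p\simeq\|u\|_{H^p}\simeq\|d\Delta^{-1/2}u\|_p,\qquad u\in C_0^\infty(M).
\]
\end{Thm}

\begin{Rem}
In the equality $H^p=L^p$, the left side is the Hardy space of exact $1$-forms,
and the right side is the $L^p$ closure of the exact $1$-forms in $L^2\cap L^p$.
Corollary \ref{main2} is a precise and somewhat stronger statement.
\end{Rem}

The proof in \cite{Dev} passes through gradient estimates for the heat semigroup
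and the good-$\lambda$ method of \cite{ACDH}. A shorter one can be assembled from
three known results. The Riesz transform is an isomorphism of Hardy spaces, and
$L^p\subset H^p$ for $p\geq2$; both facts are in \cite{AMR}. Under a Gaussian
upper bound, $H^p=L^p$ for \emph{functions}; this is \cite[Theorem 8.5]{AMR},
which relies on \cite{ADM} (see also \cite[Section 1]{DR}). That route leaves
the work to the quoted results. They rest on off-diagonal estimates, on the
duality and interpolation of tent spaces, and on Calder\'on--Zygmund theory for
area functions below $L^2$.

We keep this outline and dispense with the machinery. Besides the spectral
theorem, we use only the Hardy--Littlewood maximal theorem, the finite
propagation speed of $d+d^\star$ and the Gaussian upper bound. With a suitable
choice of norms, the Riesz transform is an isometry of Hardy spaces by
inspection. The two remaining inequalities both come from integrating the square
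of the area function against a weight. The weight is arbitrary for the upper
bound. For the lower bound it is a power of the maximal function of a test
function.

These two inequalities are known, and the devices used to prove them have a
history. The level set argument of Section \ref{sec:upper} is that of Chang,
Wilson and Wolff \cite{CWW}. Gong and Yan \cite{GY} combined it with finite
propagation speed for operators with Gaussian bounds. Writing a function of an
operator through its wave group goes back to \cite{CGT}, and was applied to
Hardy spaces of forms in \cite{AMM}. The convexity argument of Section
\ref{sec:lower} is Stein's method for the $g$-function \cite{St}; a version of
Lemma \ref{energy} appears in the recent work of Chen, Li and Yan \cite{CLY} on
area functions on manifolds with ends. Our contribution is to arrange these
ideas into a short and complete proof of Theorem \ref{main}.

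Section 2 fixes the definitions. In Section 3 we state the two inequalities and
deduce Theorem \ref{main} from them. They are proved in Sections 4 and 5.

\section{Preliminaries}

\subsection{Notations and definitions}

From now on, $M$ is connected, complete and non-compact. We write $V(x,r)$ for
the measure of the open ball $B(x,r)$, and $a\simeq b$ if
$C^{-1}b\le a\le Cb$. The doubling property is always assumed, in the form
\begin{equation}\label{D}\tag{D}
V(x,\theta r)\le C_0\,\theta^\kappa\, V(x,r),\qquad x\in M,\ r>0,\ \theta\ge1 .
\end{equation}
It forces $M$ to have infinite volume, so the non-negative Laplacian $\Delta$ is
injective on $L^2(M)$. The scaled Poincar\'e inequalities are
\begin{equation}\label{P}\tag{P}
\int_B|f-f_B|^2\le Cr^2\int_B|df|^2 ,
\end{equation}
where $B$ is any ball, $r$ is its radius and $f_B$ is the mean of $f$ on $B$. We
shall use three classical facts.

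\begin{enumerate}
\item[(a)] The uncentered Hardy--Littlewood maximal operator $\M$ is bounded on
$L^s$ for $1<s<\infty$ \cite{CW}.

\item[(b)] The operator $D=d+d^\star$ is self-adjoint on $L^2$ forms. If $\omega$
is supported in a closed set $K$, then $e^{isD}\omega$ is supported in
$\{\dist(\cdot,K)\le|s|\}$ \cite{Ch}.

\item[(c)] If \eqref{D} and \eqref{P} hold, then the heat kernel satisfies
\cite{G,SC}
\begin{equation}\label{UE}\tag{UE}
0\le e^{-r^2\Delta}(y,z)\le\frac{C}{V(y,r)}\,e^{-c\,\dist(y,z)^2/r^2},
\qquad y,z\in M,\ r>0 .
\end{equation}
\end{enumerate}

Let $P_t=e^{-t\sqrt\Delta}$. The bound \eqref{UE} will enter only through the
following standard lemma.

\begin{Lem}\label{poisson}
Assume \eqref{D} and \eqref{UE}. If $g\in L^2(M)$ and $x\in B(y,t)$, then
$|P_tg(y)|\le C\M g(x)$.
\end{Lem}

\begin{proof}
For $r>0$ and $j\ge1$, the ball $B(y,jr+t)$ contains both $x$ and $B(y,jr)$. Hence
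\[
|e^{-r^2\Delta}g(y)|\le C\sum_{j\ge1}\frac{e^{-c(j-1)^2}}{V(y,r)}\int_{B(y,jr)}|g|
\le C\Big(1+\frac tr\Big)^{\kappa}\M g(x).
\]
Insert this, with $r=t/(2b)$, in the subordination formula
$P_t=\frac{2}{\sqrt\pi}\int_0^\infty e^{-b^2}e^{-(t/2b)^2\Delta}\,db$.
\end{proof}

\subsection{Tent spaces}

For a measurable function or form $F(t,y)$, with $t>0$ and $y\in M$, set
\[
\A F(x)=\Big(\int_0^\infty\!\!\int_{B(x,t)}\frac{|F(t,y)|^2}{V(y,t)}\dm\Big)^{1/2},
\qquad \|F\|_{T^{2,p}}=\|\A F\|_p .
\]
These are the tent space norms of \cite{CMS}. By \eqref{D}, dividing by $V(x,t)$
instead, as in \cite{Dev}, gives a pointwise comparable quantity. All we need
about $\A$ is Fubini's theorem: for $h\ge0$,
\begin{equation}\label{fubini}
\int_M(\A F)^2h=\iint|F|^2\,h_t\dm,
\qquad\text{where}\quad h_t(y)=\frac1{V(y,t)}\int_{B(y,t)}h .
\end{equation}
Here and below, $\iint$ is an integral over $(0,\infty)\times M$.

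\subsection{Hardy spaces}

Let $\Ran(d)=\{dv:v\in W^{1,2}(M)\}$, and let $H^2_{1,d}$ be its closure in
$L^2$. The operator $\sqrt\Delta$ has domain $W^{1,2}$ and dense range, and
$\|dv\|_2=\|\sqrt\Delta\,v\|_2$. So the rule $R(\sqrt\Delta\,v)=dv$ defines a
unitary map
\[
R=d\Delta^{-1/2}:L^2(M)\to H^2_{1,d},
\]
which is the Riesz transform.

Fix an integer $N>\kappa$. For $s\in\R$ and $k=0,1$, put
\[
\psi_0(s)=|s|^{2N+1}e^{-s^2},\qquad \psi_1(s)=s^{2N+1}e^{-s^2},\qquad
(\Q_k\omega)_t=\psi_k(tD)\omega .
\]
For $f\in L^2(M)$ and $\omega\in H^2_{1,d}$, this means
\[
(\Q_0f)_t=(t\sqrt\Delta)^{2N+1}e^{-t^2\Delta}f,\qquad
(\Q_1\omega)_t=(t^2\Delta)^Ne^{-t^2\Delta}(td^\star\omega).
\]
For $2<p<\infty$, the Hardy norms of $f$ and $\omega$, possibly infinite, are
\[
\|f\|_{H^p}=\|\Q_0f\|_{T^{2,p}},\qquad \|\omega\|_{H^p}=\|\Q_1\omega\|_{T^{2,p}} .
\]
The definition in \cite{AMR} and \cite[Section 2.3]{Dev} allows any function
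$\psi$ that is holomorphic on a double sector and decays fast enough at $0$ and
$\infty$, all choices giving equivalent norms. Both $\psi_0$ and $\psi_1$ extend
to such functions, and we never change them. The space $H^p_{1,d}$ is the
completion of
\[
E^p=\{\omega\in H^2_{1,d}:\|\omega\|_{H^p}<\infty\}.
\]
To say that $H^p_{1,d}$ \emph{equals} a closed subspace $X$ of $L^p$, with
equivalent norms, is to say that $E^p$ is a dense subspace of $X$ on which
$\|\cdot\|_{H^p}\simeq\|\cdot\|_p$.

If $f=\sqrt\Delta\,v=|D|v$, then $Rf=Dv$. Since $s\,\psi_1(ts)=|s|\,\psi_0(ts)$,
we get $\psi_1(tD)Rf=\psi_0(tD)f$. By density this holds for every $f\in L^2$.
Therefore
\begin{equation}\label{isometry}
\|Rf\|_{H^p}=\|f\|_{H^p},\qquad f\in L^2(M).
\end{equation}

\section{Our results}

The first inequality needs only doubling, and applies to functions and forms
alike.

\begin{Thm}\label{upper}
Assume \eqref{D}, and let $2<p<\infty$ and $k\in\{0,1\}$. Then
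$\|\Q_k\omega\|_{T^{2,p}}\le C\|\omega\|_p$ for every form $\omega\in L^2$.
\end{Thm}

The second is a converse for functions.

\begin{Thm}\label{lower}
Assume \eqref{D} and \eqref{UE}, and let $2<p<\infty$. If $f\in L^2(M)$ and
$\|f\|_{H^p}<\infty$, then $f\in L^p$ and $\|f\|_p\le C\|f\|_{H^p}$.
\end{Thm}

By fact (c), Theorem \ref{main} follows from the next statement, applied to each
$p\in(2,p_0)$.

\begin{Cor}[Main result, precise form]\label{main2}
Assume \eqref{D} and \eqref{UE}, and let $2<p<\infty$. These two properties are
equivalent:
\begin{enumerate}
\item $H^p_{1,d}=\overline{\Ran(d)\cap L^p}^{\,L^p}$, with equivalent norms;
\item $\|Rf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$.
\end{enumerate}
When they hold, $\|f\|_p\simeq\|f\|_{H^p}\simeq\|Rf\|_p$ for all
$f\in L^2\cap L^p$.
\end{Cor}

\begin{proof}
Assume (1), and let $f\in L^2\cap L^p$. By \eqref{isometry} and Theorem
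\ref{upper}, $\|Rf\|_{H^p}\le C\|f\|_p$. So $Rf\in E^p$, and (1) gives
$\|Rf\|_p\le C\|f\|_p$.

Assume (2). Write $\omega\in H^2_{1,d}$ as $\omega=Rf$ with $f\in L^2$. Using in
turn (2), Theorem \ref{lower}, \eqref{isometry} and Theorem \ref{upper}, we
obtain, with values in $[0,\infty]$,
\[
\|\omega\|_p\le C_1\|f\|_p\le C_2\|f\|_{H^p}=C_2\|\omega\|_{H^p}\le C_3\|\omega\|_p .
\]
This proves the last assertion. It also shows that $E^p=H^2_{1,d}\cap L^p$, with
equivalent norms.

It remains to check that $\Ran(d)\cap L^p$ is dense in $E^p$. If
$\omega=Rf\in E^p$, then $f\in L^p$. The function $v_n=\int_0^nP_tf\,dt$ lies in
$W^{1,2}$ and $\sqrt\Delta\,v_n=f-P_nf$, so that $dv_n=\omega-RP_nf$. Now
$P_nf\to0$ in $L^2$, and $|P_nf|\le C\M f\in L^p$ by Lemma \ref{poisson}. Hence
$P_nf\to0$ in $L^p$, and (2) gives $dv_n\to\omega$ in $L^p$.
\end{proof}

\begin{Rem}
The proof shows that in (1) one may replace $\Ran(d)\cap L^p$ by any space
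between it and $H^2_{1,d}\cap L^p$. Under \eqref{P}, the space of \emph{all}
exact forms in $L^2\cap L^p$ is of this kind. Indeed, let $dv\in L^2$ with
$v\in W^{1,2}_{\mathrm{loc}}$. Fix $o\in M$, and put $B_n=B(o,2n)$ and
$\chi_n=\min\{1,(2-\dist(o,\cdot)/n)_+\}$. The forms
$d(\chi_n(v-v_{B_n}))\in\Ran(d)$ are bounded in $L^2$ by \eqref{P}, and equal $dv$
on $B(o,n)$. They converge weakly to $dv$, so $dv\in H^2_{1,d}$.
\end{Rem}

\begin{Rem}
The gradient of the heat semigroup plays no role here. In particular, unlike
\cite{Dev}, we do not recover the theorem of \cite{ACDH} along the way. Nor do we
decide whether Theorem \ref{main} holds under \eqref{D} alone, which is
\cite[Problem 1.4]{Dev}.
\end{Rem}

\section{Proof of Theorem \ref{upper}}\label{sec:upper}

We write $\Q_k$ as a superposition of operators that move supports by a bounded
multiple of $t$. Let
\[
\rho(s)=\frac{s-\sin s}{s^2}=\int_0^1(1-b)\sin(bs)\,db,\qquad
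T^r_t=e^{irtD}\rho(tD)\quad(r\in\R,\ t>0).
\]

\begin{Lem}\label{weighted}
There is a constant $C$ such that, for all $r\in\R$, all forms $\omega\in L^2$ and
all locally integrable $h\ge0$,
\[
\iint|T^r_t\omega|^2\,h_t\dm\le C(2+|r|)^\kappa\int_M|\omega|^2\,\M h .
\]
\end{Lem}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{upper}]
The function $s/\rho(s)=s^3/(s-\sin s)$ is smooth on $\R$, and its derivatives
grow at most polynomially. So $\psi_1/\rho$ is a Schwartz function vanishing to
order $2N$ at the origin. Since $\psi_0=\sgn\cdot\,\psi_1$, both $\psi_0/\rho$ and
$\psi_1/\rho$ belong to $W^{2N,2}(\R)$. As $4N>\kappa+1$, Plancherel's theorem
and the Cauchy--Schwarz inequality give
\[
\frac{\psi_k(s)}{\rho(s)}=\int_\R a(r)e^{irs}\,dr,\qquad\text{with}\quad
\int_\R|a(r)|(2+|r|)^{\kappa/2}\,dr<\infty .
\]
Thus $\psi_k(tD)=\int_\R a(r)\,T^r_t\,dr$. Let $0\le h\in L^{(p/2)'}$. By
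\eqref{fubini}, Minkowski's inequality in $L^2(h_t\,dy\,dt/t)$ and Lemma
\ref{weighted},
\[
\int_M(\A\Q_k\omega)^2h\le C\int_M|\omega|^2\,\M h
\le C\|\omega\|_p^2\,\|h\|_{(p/2)'} ,
\]
where the last step is H\"older's inequality and fact (a). Take the supremum
over $h$ of norm one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weighted}]
The operators $T^r_t$ have two properties. First, $e^{irtD}$ is unitary and
$\rho$ is odd, so the spectral theorem gives, for every form $\eta\in L^2$,
\begin{equation}\label{L2}
\iint|T^r_t\eta|^2\dm\le K\|\eta\|_2^2,\qquad
K=\int_0^\infty\rho(s)^2\,\frac{ds}s<\infty .
\end{equation}
Second, by fact (b) and the integral formula for $\rho$, the operator $T^r_t$
enlarges supports by a distance of at most $(1+|r|)t$.

Put $\theta=2+|r|$. For $\lambda>0$, consider the open set
$O_\lambda=\{C_0\theta^\kappa\M h>\lambda\}$. By \eqref{D}, the mean of $h$ on
$B(y,\theta t)$ is at least $h_t(y)/(C_0\theta^\kappa)$. Therefore
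\[
h_t(y)>\lambda\quad\Longrightarrow\quad B(y,\theta t)\subset O_\lambda .
\]
By the second property, $T^r_t\omega=T^r_t(\chi_{O_\lambda}\omega)$ almost
everywhere on $\{h_t>\lambda\}$. Writing
$h_t=\int_0^\infty\chi_{\{h_t>\lambda\}}\,d\lambda$ and using \eqref{L2}, we find
\begin{align*}
\iint|T^r_t\omega|^2\,h_t\dm
&\le\int_0^\infty\Big(\iint|T^r_t(\chi_{O_\lambda}\omega)|^2\dm\Big)d\lambda\\
&\le K\int_0^\infty\!\!\int_{O_\lambda}|\omega|^2\,dy\,d\lambda
=KC_0\theta^\kappa\int_M|\omega|^2\,\M h .\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec:lower}

We test $f$ against a real function $g\in C_0^\infty(M)$. Let $q=p'\in(1,2)$ and
$\varepsilon>0$, and set
\[
u(t,y)=u_t(y)=P_tg(y),\qquad W=(u^2+\varepsilon^2)^{1-q/2}.
\]

\begin{Lem}\label{energy}
With $C$ independent of $g$ and $\varepsilon$,
\[
\iint|t\partial_tu|^2\,W^{-1}\dm\le C\|g\|_q^q .
\]
\end{Lem}

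Again we postpone the proof of the lemma.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $F=\Q_0f$. By the spectral theorem and the injectivity of $\Delta$, both $F$
and $t\partial_tu=-t\sqrt\Delta\,P_tg$ lie in $L^2(dy\,dt/t)$, and
\[
-\iint F\;t\partial_tu\dm=c\int_Mfg,\qquad c=\int_0^\infty\psi_0(s)e^{-s}\,ds>0 .
\]
The Cauchy--Schwarz inequality with weight $W$ and Lemma \ref{energy} yield
\begin{equation}\label{CS}
\Big|\int_Mfg\Big|^2\le C\|g\|_q^q\iint|F|^2\,W\dm .
\end{equation}
Choose $h=(\M g)^{2-q}$. By Lemma \ref{poisson}, $|u(t,y)|^{2-q}\le Ch(x)$ for
every $x\in B(y,t)$. Averaging in $x$, we get
\[
W\le|u|^{2-q}+\varepsilon^{2-q}\le Ch_t+\varepsilon^{2-q}.
\]
Insert this in \eqref{CS} and let $\varepsilon\to0$. Then apply \eqref{fubini},
H\"older's inequality with $\frac2p+\frac{2-q}q=1$, and fact (a):
\[
\Big|\int_Mfg\Big|^2\le C\|g\|_q^q\int_M(\A F)^2(\M g)^{2-q}
\le C\|g\|_q^q\,\|\A F\|_p^2\,\|\M g\|_q^{2-q}\le C\|f\|_{H^p}^2\|g\|_q^2 .
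\]
Since $g$ is arbitrary, $f\in L^p$ and $\|f\|_p\le C\|f\|_{H^p}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $\Phi(v)=(v^2+\varepsilon^2)^{q/2}-\varepsilon^q$ for $v\in\R$. Then
$0\le\Phi(v)\le|v|^q$ and $\Phi'(0)=0$, and
\[
q(q-1)(v^2+\varepsilon^2)^{q/2-1}\le\Phi''(v)\le q\,\varepsilon^{q-2}.
\]
Put $E(t)=\int_M\Phi(u_t)$. By Lemma \ref{poisson} and fact (a),
$0\le E\le C\|g\|_q^q$.

The map $t\mapsto u_t$ is smooth from $(0,\infty)$ to $L^2$, with
$\partial_t^2u=\Delta u$. Since $\Phi''$ is bounded and continuous, dominated
convergence shows that $E$ is $C^2$, with
\[
E''(t)=\int_M\Phi''(u_t)\,|\partial_tu|^2+\int_M\Phi'(u_t)\,\Delta u_t .
\]
The function $\Phi'$ is Lipschitz and vanishes at $0$, so $\Phi'(u_t)\in W^{1,2}$.
The last integral therefore equals $\int_M\Phi''(u_t)|du_t|^2\ge0$. Hence
\begin{equation}\label{convex}
E''(t)\ge q(q-1)\int_M|\partial_tu|^2\,W^{-1}.
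\end{equation}
In particular, $E$ is convex and bounded on $(0,\infty)$, so $E'\le0$. For
$0<a<b$, it follows that
\[
\int_a^b(t-a)E''(t)\,dt=(b-a)E'(b)-E(b)+E(a)\le C\|g\|_q^q .
\]
Letting $b\to\infty$ and $a\to0$, we get $\int_0^\infty tE''(t)\,dt\le C\|g\|_q^q$
by monotone convergence. Together with \eqref{convex}, this proves the lemma.
\end{proof}

\end{document}
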